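\documentclass[leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{ShockHash:\\ Bounding the Success Probability Without Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal perfect hash function (MPHF) for a set $S$ of $n$ keys is a
bijection from $S$ to $\{1,\dots,n\}$. The ShockHash algorithm of Lehmann,
Sanders and Walzer offers each key two random cells, and retries until the keys
can choose among their cells without collisions. Their main theorem says that
a trial succeeds with probability at least $(\sqrt{\pi}/e)(2/e)^n$. The proof
controls the number of components of a random pseudoforest, using a
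configuration model and a peeling process.

In this paper, we prove the slightly stronger bound $(2/e)^n$, for every
$n\ge1$, by a second moment calculation of a few lines. It needs only the number
of bijections between two sets, the Cauchy--Schwarz inequality, and the series
for $e^n$. The known guarantees of $n\log_2e+o(n)$ bits and $\Oh((e/2)^n n)$
construction time follow.
\end{abstract}

\section{Introduction}
A minimal perfect hash function (MPHF) gives each of $n$ keys its own number in
$[n]=\{1,\dots,n\}$. A random function does so with probability $n!/n^n$, which
is $e^{-n}$ up to a polynomial factor. Trying random functions and storing the
index of the first success therefore takes about $n\log_2e$ bits, which is
asymptotically optimal, but also about $e^n$ trials.

Lehmann, Sanders and Walzer~\cite{LSW24} save almost a factor of $2^n$ in the
number of trials with \emph{ShockHash}. A trial draws two hash functions $h_0$
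and $h_1$, and succeeds if some choice between $h_0(x)$ and $h_1(x)$ for each key
$x$ gives an MPHF. Their main theorem bounds the success probability from below
by $(\sqrt\pi/e)(2/e)^n\approx0.65\cdot(2/e)^n$.

Their proof considers the number $X$ of successful choices and writes
$\PP(X>0)=\EE(X)/\EE(X\mid X>0)$. The numerator is easy. For the denominator,
they express $X$ through the components of a random graph, move to a
configuration model, peel the graph down to its cycles, and solve and estimate a
recurrence for random $2$-regular graphs. Stirling's approximation completes the
argument.

We keep their variable $X$ and its expectation, but use the standard inequality
$\PP(X>0)\ge\EE(X)^2/\EE(X^2)$. Instead of conditioning on the success of
\emph{some} choice, we then only have to condition on the success of \emph{one
given} choice. This leaves the $n$ unused hash values independent and uniform,
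and none of the steps above is needed.

Section~\ref{s:prelim} fixes the model, and Section~\ref{s:related} discusses
other proofs and the origin of our tools. Section~\ref{s:shockhash} recalls the
algorithm. Section~\ref{s:analysis} contains the new proof and derives the space
and time bounds from it. Section~\ref{s:variants} treats two variants, and
Section~\ref{s:conclusion} concludes.

\paragraph{Summary of Contributions}
\begin{itemize}\itemsep0pt
\item A short, graph-free proof of the main theorem of~\cite{LSW24}
\item The constant $1$ in place of $\sqrt\pi/e$, with no asymptotic estimate
\item The same bound for distinct candidate cells and for bipartite tables
\end{itemize}

\section{Preliminaries}\label{s:prelim}
We recall two ingredients of the algorithm and the one inequality behind the
proof.

\paragraph{Cuckoo Hashing.}
In cuckoo hashing~\cite{PR04}, a key $x$ must be stored in one of two candidate
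cells $h_0(x)$ and $h_1(x)$. Here there is a set $S$ of $n\ge1$ keys, and the
cells are $[n]$. As in~\cite{LSW24}, hash functions are fully random, take
constant time to evaluate, and are not charged for space. In particular, the
$2n$ values $h_i(x)$ are independent and uniform in $[n]$. A \emph{choice} is a
function $f:S\to\{0,1\}$. We write $h_f(x)=h_{f(x)}(x)$ and call $f$
\emph{valid} if $h_f:S\to[n]$ is a bijection.

\paragraph{Retrieval Data Structures.}
A $1$-bit retrieval data structure for $f:S\to\{0,1\}$ returns $f(x)$ when
queried with $x\in S$, and may return anything on other keys. There is such a
structure with $n+o(n)$ bits, constant query time and expected construction time
$\Oh(n\log n)$; see \cite[Theorem~2]{DHSW22} with $r=1$ and $w=\Theta(\log n)$.
It is a component of the algorithm and plays no role in the probability bound.

\paragraph{The Second Moment Method.}
Let $X\ge0$ be a random variable with $0<\EE(X^2)<\infty$. The Cauchy--Schwarz
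inequality gives
$\EE(X)^2=\EE(X\cdot\mathbf 1_{X>0})^2\le\EE(X^2)\,\PP(X>0)$, that is,
\begin{equation}\label{eq:cs}
  \PP(X>0)\ \ge\ \frac{\EE(X)^2}{\EE(X^2)}.
\end{equation}
See \cite[Chapter~4]{AS16} for background on this classical method.

\section{More Related Work}\label{s:related}
Earlier arguments about ShockHash work with the multigraph on $[n]$ that has an
edge $\{h_0(x),h_1(x)\}$ for each key. A valid choice exists exactly if this
graph is a \emph{pseudoforest}, meaning that no component has more edges than
nodes.

\paragraph{Counting Trees.}
Besides their main proof, Lehmann, Sanders and Walzer~\cite{LSW24} give a short
argument in which the first $n-1$ edges are required to form a tree. With
Cayley's formula and Stirling's approximation, it yields
$\sqrt{\pi/(2n)}\,(2/e)^n$. This misses their main theorem by a factor of order
$\sqrt n$. The journal version~\cite{LSW25} also presents a short, weaker proof
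next to a longer one, and adds a bipartite variant of the algorithm.

\paragraph{Counting Pseudoforests.}
Pseudoforests can be enumerated exactly with the generating functions for trees
and unicyclic multigraphs; see Janson, Knuth, {\L}uczak and
Pittel~\cite{JKLP93}. In the analysis of MorphisHash, Hermann~\cite{Her25}
relates the pseudoforests of ShockHash to random mappings weighted by $2^{-c}$,
where $c$ is the number of components, and estimates this weight by a
recurrence. Either approach can be used to bound the success probability, and
both give finer information than ours. Both rest on the cycle structure of the
graph, which we avoid.

\paragraph{Moments of Permanents.}
Valid choices are perfect matchings between keys and cells, so their number is a
permanent. Moments of such counts are well studied, see for
example~\cite{Jan94}. The closest calculation we know is due to
Ganesan~\cite{Gan21}, for matrices with $r$ randomly placed ones in each row. He
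sums over pairs of permutations, counts derangements, and bounds the result by
an exponential series. His Proposition~1 assumes $r\ge6$ and large $n$, and
serves a law of large numbers. However, an intermediate estimate in its proof
also applies to $r=2$, and with \eqref{eq:cs} it would give a bound of order
$(2/e)^n$. We sum over pairs of choices with independent candidates, so that no
derangements or correction factors arise. The sum we meet is $1+Q(n)$ for
Ramanujan's $Q$-function, whose expression as a truncated exponential series is
classical~\cite[Section~1.2.11.3]{Knu97}. Our tools are thus all known. The
contribution is the observation that they prove the ShockHash theorem directly.

\section{ShockHash}\label{s:shockhash}
We now recall the algorithm of~\cite{LSW24}. Each seed $s=1,2,\dots$ names an
independent pair $(h_0,h_1)$. The construction finds the first seed that admits
a valid choice $f$. It stores this seed and a retrieval data structure for $f$.
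To evaluate the MPHF at $x$, one looks up the bit $f(x)$ and outputs
$h_{f(x)}(x)$.

\paragraph{Testing a Seed.}
For the running time only, we need the standard fact that a seed can be tested
in time $\Oh(n)$. Compute the components of the multigraph from
Section~\ref{s:related}. A valid choice matches the edges (keys) of each
component with its nodes (cells), so we reject the seed unless these two numbers
agree in every component. If they agree, each component consists of a spanning
tree and one more edge. Assign that edge to one of its endpoints, root the tree
there, and assign each tree edge to its endpoint farther from the root. Every
cell receives exactly one key, so this gives a valid choice.

\section{Analysis}\label{s:analysis}
We first bound the success probability of a fixed seed, and then turn to space
and time. The idea is as follows. Start from a valid choice and let $k$ of the
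keys switch to their other candidates. They vacate $k$ cells, and the new choice
is valid exactly if they refill those cells.

\begin{lemma}\label{lem:pair}
Let $f,g:S\to\{0,1\}$ be fixed choices that differ on exactly $k$ keys,
$0\le k\le n$. Then
\[
  \PP(f\text{ valid})=\frac{n!}{n^n}
  \qquad\text{and}\qquad
  \PP(g\text{ valid}\mid f\text{ valid})=\frac{k!}{n^k}.
\]
\end{lemma}
\begin{proof}
The function $h_f$ is uniform among the $n^n$ functions $S\to[n]$, of which $n!$
are bijections. Now condition on $h_f$ being any particular bijection, and let
$D=\{x\in S\mid f(x)\ne g(x)\}$. Since $h_g=h_f$ outside $D$, the choice $g$ is
valid if and only if $h_g$ maps $D$ bijectively onto $h_f(D)$. On $D$, the
function $h_g$ takes the values $h_{1-f(x)}(x)$, which are independent of $h_f$.
Of their $n^k$ equally likely outcomes, exactly $k!$ give such a bijection.
\end{proof}

This is all we need for the main theorem. As $\sqrt\pi/e<1$, the following
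statement implies the one in~\cite{LSW24}.

\begin{theorem}\label{thm:main}
Let $|S|=n\ge1$, and let $h_0,h_1:S\to[n]$ be independent, uniformly random
functions. With probability at least $(2/e)^n$, some $f:S\to\{0,1\}$ makes
$x\mapsto h_{f(x)}(x)$ a bijection.
\end{theorem}
\begin{proof}
Let $X$ be the number of valid choices and let $p=n!/n^n$. There are $2^n$
choices $f$, and for each of them there are $\binom nk$ choices $g$ that differ
from $f$ on exactly $k$ keys. Lemma~\ref{lem:pair} gives $\EE(X)=2^np$ and
\begin{equation}\label{eq:second}
  \EE(X^2)=\sum_{f,g}\PP(f\text{ and }g\text{ valid})
  =2^np\sum_{k=0}^n\binom nk\frac{k!}{n^k}
  =2^np^2\sum_{k=0}^n\frac{n^{n-k}}{(n-k)!}
  \le 2^np^2e^n.
\end{equation}
By \eqref{eq:cs},
\[
  \PP(X>0)\ \ge\ \frac{(2^np)^2}{2^np^2e^n}=\Big(\frac2e\Big)^n.\qedhere
\]
\end{proof}

The factor $p^2$ cancels, which is why we never have to estimate a factorial.
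The guarantees for the data structure now follow in the same way as
in~\cite{LSW24}.

\begin{theorem}\label{thm:space}
On $n$ keys, ShockHash has expected construction time $\Oh((e/2)^n n)$ and
produces an MPHF of expected size at most $n\log_2e+o(n)$ bits.
\end{theorem}
\begin{proof}
The first successful seed $s$ is geometrically distributed, and
$\EE(s)\le(e/2)^n$ by Theorem~\ref{thm:main}. Each seed is tested in time
$\Oh(n)$, and the retrieval data structure is built once in expected time
$\Oh(n\log n)$. This proves the time bound.

Let $b=\lceil n\log_2(e/2)\rceil$, so that $\EE(s)\le2^b$. Store $s$ in a
Golomb--Rice code~\cite{Gol66}, that is, its lowest $b$ bits in binary and
$\lfloor s/2^b\rfloor$ in unary. The expected length is at most
\[
  b+1+\EE(s)/2^b\ \le\ b+2\ \le\ n\log_2e-n+3.
\]
The retrieval data structure adds $n+o(n)$ bits.
\end{proof}

\section{Variants}\label{s:variants}
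The bound of Theorem~\ref{thm:main} holds for two other ways of drawing the
candidates. Nothing above depends on this section.

\paragraph{Distinct Candidates.}
The implementation in~\cite{LSW24} avoids $h_0(x)=h_1(x)$. For $n\ge2$, we can
sample uniform pairs of distinct cells by starting from our model and, whenever
$h_1(x)=h_0(x)$, redrawing $h_1(x)$ uniformly from the other cells. No key loses
a candidate, so the success probability is still at least $(2/e)^n$.

\paragraph{Bipartite Tables.}
In bipartite ShockHash~\cite{LSW25} with $n=2m$, the function $h_0$ maps to the
first $m$ cells and $h_1$ to the other $m$. Only a choice with $m$ zeros can be
valid, and each such choice is valid with probability $(m!/m^m)^2$. Hence
$\EE(X)=\binom nm(m!/m^m)^2=2^np$, as before. Two such choices $f$ and $g$ differ
on $k$ zeros and $k$ ones of $f$, for some $k$. The argument of
Lemma~\ref{lem:pair}, applied to both halves of the table, gives
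$\PP(g\text{ valid}\mid f\text{ valid})=(k!/m^k)^2$. Therefore
\[
  \EE(X^2)=2^np\sum_{k=0}^m\bigg(\binom mk\frac{k!}{m^k}\bigg)^2 .
\]
The number $\binom mk k!/m^k=\prod_{i=0}^{k-1}(1-i/m)$ is at most $1$ and at most
$\binom nk k!/n^k$. So the second moment is no larger than in
\eqref{eq:second}, and a pair $(h_0,h_1)$ again succeeds with probability at
least $(2/e)^n$. This concerns a single pair. We do not reprove the analysis
in~\cite{LSW25} of forming pairs from a pool of hash functions.

\section{Conclusion and Future Work}\label{s:conclusion}
The bound on the success probability of ShockHash comes down to one fact: $k$
keys that leave their cells refill them with probability $k!/n^k$. Pseudoforests
are useful for finding a valid choice quickly, but they are not needed to show
that one exists often enough. We do not claim that the bound is tight in its
polynomial factor. Since the proof only looks at two placements at a time, it
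may also be useful for variants in which the trials are correlated, such as the
pooled search of~\cite{LSW25}.

\end{document}
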